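# A short proof of the uniform Sobolev inequality along the Sasaki–Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins proved a uniform Sobolev inequality for basic functions along the normalized Sasaki–Ricci flow with $c_1^B>0$. His proof uses a theory of basic heat kernels and the Sasaki version of Perelman's scalar curvature bound. We give a short, self-contained proof that uses neither. The main step bounds the Ricci potential by testing the entropy inequality on explicit functions of the potential itself. The proof also gives the Sobolev exponent of the transverse dimension.

## 1. Introduction

Let $(S,g_0)$ be a closed Sasaki manifold of dimension $m=2n+1\ge 3$, with Reeb field $\xi$ and $c_1^B>0$. As in [C2], the normalized Sasaki–Ricci flow of [SWZ] is
$$\partial_t g^T=-\mathrm{Ric}^T+\kappa g^T,$$
where $\kappa>0$ and the basic class of the transverse Ricci form is $\kappa$ times the transverse Kähler class. The flow fixes $\xi$, the transverse complex structure and the transverse Kähler class.

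A function is *basic* if it is invariant under the flow of $\xi$. The space $W^{1,2}_B(S)$ is the closure in $W^{1,2}(S)$ of the smooth basic functions.

**Theorem.** *Let $g(t)$, $t\in[0,\infty)$, solve the normalized Sasaki–Ricci flow with $g(0)=g_0$, and let $d\mu_t$ be its volume form. Let $N$ be a real number with $N\ge 2n$ and $N>2$. There is a constant $C=C(g_0,N)$ such that, for all $t\ge0$ and all $v\in W^{1,2}_B(S)$,*
$$\Big(\int_S |v|^{\frac{2N}{N-2}}\,d\mu_t\Big)^{\frac{N-2}{N}}\le C\int_S\big(|\nabla v|^2+v^2\big)\,d\mu_t .$$

The case $N=m$ is Collins's theorem [C2, Theorem 1.1]. For $n\ge2$ one may also take $N=2n$, which is stronger. The Sasaki structure may be irregular.

### Previous proofs

The Kähler analogue is due to Q. S. Zhang [Z] and Ye [Y1]. Collins's proof follows their plan and has three parts.

1. The monotonicity of Perelman's entropy [P], in its transverse form [C1, H], gives a logarithmic Sobolev inequality containing the transverse scalar curvature $R$.
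2. Heat kernel bounds and interpolation turn this into a Sobolev inequality containing $R$. For this, [C2] develops basic Lebesgue spaces and a spectral decomposition of the heat kernel.
3. The curvature term is removed by the uniform upper bound for $R$. This is Perelman's theorem [ST], extended to Sasaki manifolds by Collins [C1] and He [H]. Its proof uses a weighted Poincaré inequality, gradient and Laplacian estimates for the Ricci potential, noncollapsing, and a diameter bound obtained by contradiction on annuli.

Part 2 can be replaced by the truncation method of Bakry, Coulhon, Ledoux and Saloff-Coste [BCLS]. Jiang [J] does this for the Kähler–Ricci flow in complex dimension one.

Part 3 is the deep one. In the Kähler case, Jiang [J] obtains the lower bound for the potential by Moser iteration and keeps the annulus argument. Jian, Song and Tian [JST] replace the annulus argument by a Harnack inequality, which rests on Perelman's reduced distance and Bamler's heat kernel estimates [B].

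### What is new

The new step is Lemma 3. It bounds the Ricci potential at a fixed time, using only the entropy inequality and a gradient estimate, by integrating one differential inequality. After that, one integration by parts removes the curvature term.

The proof therefore needs no upper bound for $R$, no Laplacian estimate, no Poincaré inequality, no noncollapsing and no diameter bound. It uses no heat kernel estimates. It also never uses transverse distance or tubes around Reeb orbits, which cause the difficulties in the irregular case.

The other steps are streamlined forms of known arguments, and we prove them in full.

- Lemma 1 is Perelman's entropy computation [P], in a logarithmic form close to Ye's [Y2].
- Lemma 2 is Perelman's gradient estimate [ST, J], with a variant of the normalization in [JST].
- Section 5 is the truncation argument of [BCLS].

The differential inequality in Lemma 3 is Herbst's argument (see [DS, L]). The strategy of showing that each value of the logarithm of the potential accounts for a definite volume comes from [JST]. Integrating the scalar curvature by parts against the potential also occurs in Perelman's diameter argument [ST].

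We quote no estimate along the flow. Besides local formulas of Kähler geometry, we use only the transverse $\partial\bar\partial$-lemma, standard linear elliptic and parabolic theory on a closed manifold, and the Gagliardo–Nirenberg inequality on a Euclidean ball.

## 2. Conventions

We may assume that $S$ is connected. Replace $g^T(t)$ by $2\kappa\, g^T(t/\kappa)$, rescaling the contact form and the Reeb field accordingly. Apart from the change of time, this multiplies the volume form, and $|\nabla v|^2$ for basic $v$, by fixed constants. The flow becomes
$$\partial_t g^T=g^T-2\,\mathrm{Ric}.$$
From now on $\mathrm{Ric}$, $R$ and the Hessian $\nabla^2$ are transverse, with real Riemannian conventions. A dot denotes the inner product. Constants depend only on $g_0$ unless stated otherwise.

In a foliation chart, basic functions are functions on a Kähler manifold of real dimension $2n$. On such functions the gradient norm and the Laplacian $\Delta$ of $g(t)$ agree with the transverse ones, because the Reeb orbits are geodesics. So we compute locally as in Kähler geometry, and we integrate by parts and apply the maximum principle on $(S,g(t))$.

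Put $\Box=\partial_t-\Delta$. We have $\partial_t\,d\mu_t=(n-R)\,d\mu_t$. For a smooth time-dependent basic function $F$, the standard evolution formulas are
$$\begin{aligned}
\Box|\nabla F|^2&=2\nabla F\cdot\nabla\Box F-2|\nabla^2F|^2-|\nabla F|^2,\\
\Box\Delta F&=\Delta\Box F+2\,\mathrm{Ric}\cdot\nabla^2F-\Delta F,\\
\Box R&=2|\mathrm{Ric}|^2-R .
\end{aligned}\tag{1}$$
The first is Bochner's formula. The other two follow by differentiating $\Delta=2g^{j\bar k}\partial_j\partial_{\bar k}$ and $R=-\Delta\log\det(g_{j\bar k})$ in $t$.

Set
$$B=1+\max_S|R(\cdot,0)|,\qquad K=n+B .$$
Since $\Box(e^tR)\ge0$, the maximum principle gives
$$R+Be^{-t}\ge e^{-t}. \tag{2}$$

Let $\omega$ and $\mathrm{ric}$ be the transverse Kähler and Ricci forms. The transverse $\partial\bar\partial$-lemma [EK] says that a real basic $(1,1)$-form that is exact in basic cohomology is $i\partial\bar\partial$ of a real basic function. Hence there is a basic *Ricci potential* $u$ with
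$$2i\partial\bar\partial u=\omega-2\,\mathrm{ric}=\partial_t\omega .$$
Taking traces gives $\Delta u=n-R$. If we normalize $u$ to have mean zero, it is smooth in space and time.

Since $\partial_t\,\mathrm{ric}=-i\partial\bar\partial\Delta u$, differentiating in $t$ gives $i\partial\bar\partial(\Box u-u)=0$. Thus $\Box u-u$ depends only on $t$. After adding a suitable function of $t$ to $u$, we have
$$\Box u=u,\qquad \Delta u=n-R\le K. \tag{3}$$

The total volume is constant, since $\int_S(n-R)\,d\mu_t=0$. We divide by it, so that **$\mu=\mu_t$ is a probability measure**. Integrals and norms are taken over $S$ with respect to $\mu_t$, and we write
$$E(v)=\int\big(|\nabla v|^2+v^2\big).$$

## 3. The entropy inequality

A *density* at time $t$ is a smooth positive basic function $\rho$ with $\int\rho=1$. Define
$$H(\rho)=\int\rho\log\rho,\qquad I(\rho)=\int\big(|\nabla\log\rho|^2+R\big)\rho .$$
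By (2), $I(\rho)+Be^{-t}>0$.

**Lemma 1.** *There is a constant $C_0$ such that, at every time and for every density $\rho$,*
$$H(\rho)\le n\log\big(I(\rho)+B\big)+C_0 .$$

*Proof.* **Time zero.** On a ball $U\subset\mathbb R^{2n}$, the Gagliardo–Nirenberg inequality states that
$$\int_U|v|^{2+2/n}\,dx\le C\,\|v\|_{W^{1,2}(U)}^2\,\|v\|_{L^2(U)}^{2/n}.$$
Cover $S$ by finitely many foliation charts $U\times(-\varepsilon,\varepsilon)$ on which $g_0$ is comparable to the Euclidean metric. In each chart a basic function depends only on the variable in $U$. Summing over the charts gives $\int|v|^{2+2/n}\le C'E(v)$ for smooth basic $v$ with $\|v\|_2=1$.

Take $v=\sqrt\rho$. By (2), $E(v)\le I(\rho)+B$. Jensen's inequality now gives, at $t=0$,
$$H(\rho)=n\int v^2\log v^{2/n}\le n\log\int v^{2+2/n}\le n\log\big(I(\rho)+B\big)+n\log C'. \tag{4}$$

**Time $T>0$.** Extend the given density to $[0,T]$ by solving
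$$\partial_t\rho=-\Delta\rho+(R-n)\rho .$$
This is a linear parabolic equation on $S$ in the variable $T-t$. The solution is positive by the maximum principle. It is basic by uniqueness, since the Reeb flow preserves the equation and the data.

Write $\langle F\rangle=\int F\rho$ and $f=-\log\rho$. Integration by parts gives
$$\frac{d}{dt}\langle F\rangle=\langle\Box F\rangle,\qquad \langle\Delta F-\nabla f\cdot\nabla F\rangle=0. \tag{5}$$
In particular, $\rho$ is a density at each time.

Put $P=2\Delta f-|\nabla f|^2+R$. The equation for $\rho$ reads $\Box f=n-P$, and (5) gives $\langle P\rangle=\langle R+\Delta f\rangle=I$. Combining the three formulas in (1), we get
$$\Box P=2(\Delta-\nabla f\cdot\nabla)\Box f+2|\mathrm{Ric}+\nabla^2f|^2-P .$$
Since $H=-\langle f\rangle$, it follows from (5) and the Cauchy–Schwarz inequality that
$$H'=I-n,\qquad I'=2\big\langle|\mathrm{Ric}+\nabla^2f|^2\big\rangle-I\ \ge\ \frac{\langle(R+\Delta f)^2\rangle}{n}-I\ \ge\ \frac{I^2}{n}-I .$$
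Let $\beta=Be^{-t}$, so that $I+\beta>0$ and $\beta'=-\beta$. Then
$$\frac{d}{dt}\,n\log(I+\beta)\ \ge\ \frac{I^2}{I+\beta}-n\ \ge\ I-\beta-n=(H+\beta)' .$$
So $H+\beta-n\log(I+\beta)$ is nonincreasing. By (4), it is at most $C_0:=B+n\log C'$. Since $0<\beta\le B$, the lemma follows. ∎

## 4. The Ricci potential

**Lemma 2.** *There are a constant $A$ and a function $h$, differing from $u$ by a function of $t$, such that at all times*
$$K\le\min_S h\le 2K,\qquad |\nabla h|^2\le Ah .$$

*Proof.* By (3),
$$\Box(e^{-t}u)=0,\qquad \partial_t(e^{-t}u)=e^{-t}\Delta u\le Ke^{-t}.$$
Let $a(t)=\min_S e^{-t}u$. The first relation shows that $a(t)$ is nondecreasing. The second shows that $a(t)+Ke^{-t}$ is nonincreasing. These two functions therefore have a common finite limit $a_\infty$, and
$$a_\infty-Ke^{-t}\le a(t)\le a_\infty .$$
Set $h=u-a_\infty e^t+2K$. Then $K\le\min_S h\le2K$ and $\Box h=h-2K$. In particular, $h\ge1$.

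Fix $A>4K+\max_S|\nabla u|^2(\cdot,0)$, and let $G=|\nabla h|^2-Ah$. Then $G<0$ at $t=0$, and (1) gives
$$\Box G=G+2KA-2|\nabla^2h|^2 .$$
Suppose that $G$ vanishes somewhere, and consider a zero at the earliest such time. There $\Box G\ge0$ and $\nabla G=0$. The latter equation says
$$\nabla^2h\,(\nabla h)=\tfrac A2\,\nabla h .$$
Since $|\nabla h|^2=Ah>0$ at this point, $A/2$ is an eigenvalue of $\nabla^2h$. Hence $0\le\Box G\le 2KA-A^2/2<0$, a contradiction. ∎

Because $R=n-\Delta h$, integration by parts removes the curvature from $I$:
$$I(\rho)=n+\int\big(|\nabla\log\rho|^2+\nabla h\cdot\nabla\log\rho\big)\rho. \tag{6}$$
For the densities used next, $|\nabla\log\rho|$ is at most a multiple of $|\nabla h|/h$. Lemma 2 then bounds (6), however large $h$ may be.

**Lemma 3.** *The functions $h$ and $|\nabla h|$ are bounded on $S\times[0,\infty)$ by a constant depending only on $g_0$.*

*Proof.* Fix a time, and let $\ell$ be any value taken by $\log h$ at that time. Put
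$$\psi=-\log\cosh(\log h-\ell).$$
This function is smooth and basic, with $\max\psi=0$ and $|\nabla\psi|\le|\nabla h|/h$. By Lemma 2 and $h\ge 1$,
$$|\nabla\psi|^2\le A,\qquad |\nabla h\cdot\nabla\psi|\le A .$$

For $s\ge1$, let $\Lambda(s)=\log\int e^{s\psi}$, and consider the density $\rho_s=e^{s\psi-\Lambda(s)}$. Then $H(\rho_s)=s\Lambda'(s)-\Lambda(s)$, while (6) gives
$$I(\rho_s)+B\le K+As^2+As\le(K+2A)s^2 .$$
Set $C_1=C_0+n\log(K+2A)$. By Lemma 1,
$$\frac{d}{ds}\,\frac{\Lambda(s)}{s}=\frac{H(\rho_s)}{s^2}\le\frac{C_1+2n\log s}{s^2}.$$
As $s\to\infty$, we have $\Lambda(s)/s=\log\|e^\psi\|_s\to\max\psi=0$. Integrating over $[1,\infty)$ therefore gives $-\Lambda(1)\le C_1+2n$. That is,
$$\int_S\frac{d\mu}{\cosh(\log h-\ell)}\ \ge\ e^{-C_1-2n}. \tag{7}$$

Since $S$ is connected, (7) holds for every $\ell$ between $\log\min h$ and $\log\max h$. Integrate it over this interval. Fubini's theorem and $\mu(S)=1$ give
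$$e^{-C_1-2n}\,\log\frac{\max h}{\min h}\ \le\ \int_{\mathbb R}\frac{d\ell}{\cosh\ell}=\pi .$$
As $\min h\le2K$, this bounds $h$ independently of time. The bound for $|\nabla h|$ follows from Lemma 2. ∎

## 5. Proof of the theorem

Fix a time. Let $w$ be smooth, basic and positive, with $\|w\|_2=1$. By (6) and Lemma 3,
$$I(w^2)+B=K+\int\big(4|\nabla w|^2+2w\,\nabla h\cdot\nabla w\big)\le C\,E(w).$$
So Lemma 1 gives a constant $C_2$, independent of time, with
$$\int w^2\log w^2\le n\log\big(C_2E(w)\big). \tag{8}$$
The positivity of $w$ can be dropped. Indeed, apply (8) to $w_\varepsilon=\sqrt{(w^2+\varepsilon)/(1+\varepsilon)}$, note that $E(w_\varepsilon)\le E(w)$, and let $\varepsilon\to0$.

By Jensen's inequality for $x\log x$ on the set $\{w\ne0\}$, the left side of (8) is at least $-\log\mu\{w\neq0\}$. By homogeneity, every smooth basic $w$ therefore satisfies
$$\int w^2\ \le\ C_2\,\mu\{w\ne0\}^{1/n}E(w)\ \le\ C_2\,\mu\{w\ne0\}^{2/N}E(w). \tag{9}$$
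The second inequality uses $N\ge 2n$ and $\mu(S)=1$.

Now let $v$ be smooth, basic and not identically zero, and put $q=2N/(N-2)$. Choose a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,\infty)$ and $0\le\chi'\le2$. For $k\in\mathbb Z$, set
$$w_k=2^k\chi(2^{-k}|v|),\qquad b_k=2^{qk}\mu\{|v|>2^k\},\qquad \Sigma=\sum_{k\in\mathbb Z}b_k .$$
Since $v$ is bounded and $\mu$ is finite, $0<\Sigma<\infty$. Splitting $\{v\ne0\}$ into the sets $\{2^k<|v|\le2^{k+1}\}$ shows that $\int|v|^q\le2^q\Sigma$.

Each $w_k$ is smooth and basic. Its gradient has norm at most $2|\nabla v|$ and vanishes outside $\{2^k<|v|<2^{k+1}\}$. Also $\sum_k w_k^2\le\sum_{2^k<|v|}4^k\le\frac43v^2$. Hence
$$\sum_kE(w_k)\le4E(v).$$

We have $w_k=2^k$ on $\{|v|>2^{k+1}\}$ and $w_k=0$ on $\{|v|\le2^k\}$. So (9) gives
$$4^k\mu\{|v|>2^{k+1}\}\le C_2\,\mu\{|v|>2^k\}^{2/N}E(w_k).$$
Multiply by $2^{q+(q-2)k}$ and use $q-2=2q/N$ to obtain
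$$b_{k+1}\le2^qC_2\,b_k^{2/N}E(w_k)\le2^qC_2\,\Sigma^{2/N}E(w_k).$$
Summing over $k$ gives $\Sigma^{1-2/N}\le2^{q+2}C_2E(v)$. Since $1-2/N=2/q$, we conclude that
$$\|v\|_q^2\le4\,\Sigma^{2/q}\le2^{q+4}C_2\,E(v).$$
By the definition of $W^{1,2}_B(S)$ and Fatou's lemma, this extends to all $v\in W^{1,2}_B(S)$. Undoing the normalizations of Section 2 changes only the constant. ∎

**Remark.** With the words "basic" and "transverse" deleted, the same proof applies to the normalized Kähler–Ricci flow on a Fano manifold. It gives the uniform Sobolev inequality of Zhang and Ye, together with Perelman's bounds for the oscillation and the gradient of the Ricci potential.
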